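\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vir}{V_{\mathrm{Vir}}(c,0)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[$A_n(V)$ for freely generated VOAs]{The level $n$ Zhu algebras for the Virasoro, affine, and other freely generated vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the level $n$ Zhu algebra of the universal Virasoro vertex operator algebra, for every $n$ and every central charge, as an explicit algebra of tuples of polynomial matrices. For the universal affine vertex operator algebra of a simple Lie algebra at any noncritical level, we describe the level $n$ Zhu algebra by congruences along the Kac--Kazhdan hyperplanes. We also study the decomposition into matrix algebras that Addabbo and Barron found at level two for the Heisenberg vertex operator algebra. We show that a finitely and freely generated vertex operator algebra has such a decomposition, at one positive level or at all of them, if and only if it is the affine vertex algebra of a nilpotent Lie algebra with a nondegenerate invariant form.
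\end{abstract}

\maketitle

\section{Introduction}

For the rank one Heisenberg vertex operator algebra $V$, Addabbo and Barron \cite{AB2} proved that $A_2(V)\cong \C[x]\oplus\C[x]\oplus M_2(\C[x])$. They conjectured that at every level
\begin{equation}\label{AB}
A_n(V)\cong\bigoplus_{j=0}^n M_{d_j}(A_0(V)),
\end{equation}
with $d_j$ equal to the partition number $p(j)$. Damiolini, Gibney, and Krashen proved this conjecture \cite{DGK1} and extended it to every rank \cite{DGK2}. In this paper we find all the freely generated vertex operator algebras that satisfy \eqref{AB}, and we determine what replaces \eqref{AB} for the Virasoro and affine vertex operator algebras. There are three main results.

First, suppose that $V$ is freely generated by finitely many vectors of positive weight. We prove in Theorem \ref{nilpotent-thm} that \eqref{AB} holds for some $n\geq1$ if and only if it holds for all $n$, and that this happens exactly when $V$ is the affine vertex algebra of a \emph{nilpotent} Lie algebra $\g$ with a nondegenerate invariant form. In that case $A_0(V)=U(\g)$. The results of \cite{AB2,DGK1,DGK2} on the Heisenberg algebras are the case of abelian $\g$.

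Second, we give $A_n(\Vir)$ in closed form for all $n$ and all $c$ in Theorem \ref{Vir-thm}. For example, if $c=13-6t-6t^{-1}$ with $t\notin\Q$, then $A_n(\Vir)$ is the algebra of all $(\phi_0,\dots,\phi_n)\in\bigoplus_jM_{p(j)}(\C[x])$ such that
\begin{equation}\label{generic}
\phi_j=\begin{pmatrix}\phi_{j-rs}&*\\0&*\end{pmatrix}\quad\text{at }x=j+h_{r,s}(t),\quad\text{whenever } r,s\geq 1 \text{ and } rs\le j\le n.
\end{equation}
Here the $h_{r,s}(t)$ are the zeros of the Kac determinant. For rational $t$ the conditions are of higher order, and we determine them in every case.

Third, for $\g$ simple and $k\neq-h^\vee$, Theorem \ref{affine-thm} embeds $A_n(V^k(\g))$ in $\bigoplus_jM_{d_j}(U(\g))$ and identifies the image. As $k$ varies, the only conditions on a tuple of matrices are that it commute with the homomorphisms between affine Verma modules.

\subsection{Background and motivation}

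The algebra $A_0(V)$ of Zhu \cite{Z} governs the lowest degree subspace of an $\N$-graded $V$-module. The algebras $A_n(V)$ of Dong, Li, and Mason \cite{DLM1} govern the subspaces of degree at most $n$. They are needed for indecomposable modules that are not generated in lowest degree; see \cite{BVY1}. Frenkel and Zhu \cite{FZ} computed $A_0(V)$ for the affine and Virasoro vertex operator algebras. Barron, Vander Werf, and Yang computed $A_1(V)$ in the Heisenberg and Virasoro cases \cite{BVY2,BVY3}. The calculation in \cite{AB2} uses the techniques of \cite{AB1} for working directly with the defining relations, and Vander Werf \cite{VW} has recently developed these further.

The proof of \eqref{AB} in \cite{DGK1} uses mode transition algebras. When these have identity elements, $A_{n-1}(V)$ is a direct summand of $A_n(V)$. This method has also been applied to rational vertex operator algebras \cite{DGK2} and to the Weyl vertex algebra \cite{BFOY}. However, the first mode transition algebra of $\Vir$ has no identity \cite{DGK1}, and the related strong identity condition fails for various affine vertex operator algebras \cite{C,GL}. To our knowledge, $A_n(\Vir)$ was not known for any $n\geq2$, and $A_n(V^k(\g))$ had not been described for general $n$.

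Several of our tools have antecedents. The basis theorem of Section \ref{basis-section} is known for $n=0$ \cite{DSK,Ar}. For general $n$ it is close to Arakawa's PBW theorem for current algebras \cite[\S3.14]{Ar} combined with He's realization of $A_n(V)$ \cite{H}. We include a direct proof of the form we need. Dividing by the Shapovalov form one degree at a time is the method Kac \cite{K} used to construct central elements of completed enveloping algebras. Describing a deformed block by congruences on a graph follows Soergel \cite{S} and Fiebig \cite{F}, who treat semisimple and Kac--Moody algebras. Truncated blocks of the undeformed Virasoro category $\cO$ are studied in \cite{BNW}.

\subsection{Organization}

In Section 2 we recall the algebras $A_n(V)$. In Section 3 we give a basis of $A_n(V)$ for freely generated $V$. In Section 4 we study the zero mode action on generalized Verma modules and decide when \eqref{AB} holds. In Section 5 we find the relations that define the image of this action for the Virasoro and affine families. In Section 6 we solve these relations for the Virasoro algebra. Section 7 lists the cases that we leave open.

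\section{The algebras $A_n(V)$ and the modules $Q_n$}

In this section we fix notation and express $A_n(V)$ in terms of modes. Throughout, $V=\coprod_{m\geq0}V_m$ is a vertex operator algebra with $V_0=\C\vac$. Let $O_n(V)$ be the span of the vectors
\[
(L(-1)+L(0))v\quad\text{and}\quad \Res_x\frac{(1+x)^{\wt u+n}Y(u,x)v}{x^{2n+2}},
\]
with $u$ homogeneous. Then $A_n(V)=V/O_n(V)$ is an associative algebra under
\[
u*_nv=\sum_{m=0}^n(-1)^m\binom{m+n}{n}\Res_x\frac{(1+x)^{\wt u+n}Y(u,x)v}{x^{n+m+1}},
\]
and the identity map of $V$ induces surjections $A_n(V)\to A_{n-1}(V)$ \cite{DLM1}.

For homogeneous $v$ we write $v(m)=v_{\wt v+m-1}$. An $\N$-graded module is a weak module $W=\coprod_{j\in\N}W(j)$ on which $v(m)$ lowers degree by $m$. We allow $W(0)=0$. We use two facts from \cite[Sections 3 and 4]{DLM1}; see also \cite{H}. The zero modes $v(0)$ make each $W(j)$ with $j\le n$ an $A_n(V)$-module. Moreover, there is a $W$ for which $W(n)$ is the regular $A_n(V)$-module.

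Let $Q_n$ be the universal $\N$-graded module generated by a vector $q_n$ of degree $n$. Thus degree preserving homomorphisms $Q_n\to W$ correspond to vectors of $W(n)$.

\begin{lem}\label{Q-lemma}
The map $A_n(V)\to Q_n(n)$, $a\mapsto aq_n$, is bijective.
\end{lem}

\begin{proof}
The vectors $v(m)q_n$ span a submodule \cite[Proposition 4.5.6]{LL}, so the map is surjective. Sending $q_n$ to the identity element of the regular module shows that it is injective.
\end{proof}

A product of modes of total degree zero therefore defines an element of $A_n(V)$, namely the one with the same effect on $q_n$. By universality, after shifting gradings, the two act in the same way on every $W(j)$ with $j\le n$. We identify them. This identification respects multiplication.

\section{Generators and a basis for $A_n(V)$}\label{basis-section}

In this section we give a basis of $Q_n$, and hence of $A_n(V)$, when $V$ is freely generated.

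Let $G$ be a totally ordered set of homogeneous vectors of positive weight in an $\N$-graded vertex algebra. A \emph{word} in $G$ is a product $a^1(m_1)\cdots a^k(m_k)$ with $a^s\in G$. Its \emph{size} is $\sum_s\wt a^s$, and its \emph{depth} is the sum of the positive $m_s$. It is \emph{ordered} if the pairs $(m_s,a^s)$ weakly increase in the lexicographic order. It is a \emph{creation word} if $m_s\le-\wt a^s$ for all $s$. The set $G$ generates \emph{strongly} if the creation words applied to $\vac$ span. It generates \emph{freely} if the ordered creation words applied to $\vac$ form a basis. The iterate and commutator formulas give the following.
\begin{itemize}
\item[(W1)] Let $v$ be a creation word applied to $\vac$. On a given vector of a module, a mode of $v$ acts as a finite linear combination of words with the same letters $a^s$. Their size is at most $\wt v$.
\item[(W2)] The commutator $[a(m),a'(m')]$ is a linear combination of modes of the vectors $a_ia'$, $i\geq0$, whose weights are less than $\wt a+\wt a'$. So if $G$ generates strongly, interchanging two adjacent factors of a word changes its value on a given vector by values of words of smaller size.
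\end{itemize}

\begin{thm}\label{basis-thm}
Let $V$ be freely generated by $G$. The ordered words in $G$ of depth at most $n$, applied to $q_n$, form a basis of $Q_n$. Those of degree zero form a basis of $A_n(V)$.
\end{thm}

\begin{proof}
We present $V$ as a quotient of a vertex algebra to which the PBW theorem for Lie algebras applies.

The operator $L(-1)$ is injective on $V_+=\coprod_{m>0}V_m$, so $V_+$ is a free graded $\C[L(-1)]$-module. Since $L(-1)v=v_{-2}\vac$, (W1) and (W2) show that $L(-1)V_{d-1}$ lies in the span of the ordered creation words of size less than $d$ applied to $\vac$. Hence $G$ is linearly independent modulo $L(-1)V$. It therefore extends to a homogeneous $\C[L(-1)]$-basis $B$ of $V_+$, which we order.

The Lie algebra $\hat V$ of modes of $V$ has a basis consisting of $\vac(0)$ and the $b(m)$ with $b\in B$, $m\in\Z$. Its vacuum module $\tilde V$, on which $\vac(0)=1$, is a vertex algebra freely generated by $B$. The $\tilde V$-modules are the restricted $\hat V$-modules on which $\vac(0)=1$; see \cite{DLM2}. Let $I$ be the kernel of the natural surjection $\tilde V\to V$.

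Let $\tilde Q$ be the quotient of $U(\hat V)$ by the left ideal generated by $\vac(0)-1$ and the homogeneous elements that lower degree by more than $n$. Let $q$ be the class of $1$, placed in degree $n$. By the PBW theorem, the ordered words in $B$ of depth at most $n$, applied to $q$, form a basis of $\tilde Q$. The module $Q_n$ is the largest quotient of $\tilde Q$ on which the modes of $I$ vanish.

Next we change generators. Each $b\in B\setminus G$ is, in $V$, a linear combination of ordered creation words in $G$ applied to $\vac$. Subtracting the same expression from $b$ in $\tilde V$ gives an element $\tilde b\in I$. Let $\tilde G$ consist of $G$ and the $\tilde b$, ordered as $B$ is.

Filter $\tilde V$ and $\tilde Q$ by the size of words in $B$. The associated graded space of $\tilde V$ is the polynomial ring in the creation modes. That of $\tilde Q$ is the polynomial ring in all the $b(m)$, modulo the monomials of depth greater than $n$. By (W1), $\tilde b(m)$ acts on both as $b(m)$ minus a locally finite sum of monomials in the modes of $G$. So the symbol of an ordered word in $\tilde G$ is the corresponding monomial in $B$, plus monomials with fewer variables from $B\setminus G$.

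By triangularity, $\tilde G$ freely generates $\tilde V$, and the ordered words in $\tilde G$ of depth at most $n$ give a basis of $\tilde Q$. Call a word in $\tilde G$ \emph{null} if it contains some $\tilde b$. Since $G$ freely generates $V$, the ideal $I$ is spanned by null creation words applied to $\vac$.

Let $K\subset\tilde Q$ be the span of the ordered null words applied to $q$. We claim that every null word sends $q$ into $K$, and we argue by induction on size. It suffices to show that interchanging two adjacent factors of a null word changes its value by values of smaller null words. If both letters lie in $G$, a letter $\tilde b$ elsewhere in the word survives. Otherwise the vectors $a_ia'$ in (W2) lie in $I$, and by (W1) their modes act as combinations of null words. This proves the claim.

It follows that $K$ is the submodule generated by the images of the modes of $I$. Thus $Q_n=\tilde Q/K$ has the stated basis. The last assertion follows from Lemma \ref{Q-lemma}.
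\end{proof}

\begin{cor}\label{noetherian}
If $V$ is strongly generated by a finite set $G$, then every $A_n(V)$ is finitely generated and left and right Noetherian. If $G$ generates freely, then $A_0(V)$ is also a domain.
\end{cor}

\begin{proof}
Filter $A_n(V)$ by size. By (W2), the associated graded algebra is commutative. It is generated by the zero modes of $G$ and the finitely many ordered words of degree zero and depth at most $n$ that contain no zero mode. If $G$ generates freely and $n=0$, it is a polynomial ring by Theorem \ref{basis-thm}.
\end{proof}

For $n=0$ the Noetherian property is a theorem of Liu \cite{Li}.

\section{Zero mode action on generalized Verma modules}

In this section we represent $A_n(V)$ by matrices over $A=A_0(V)$ and decide when this representation is an isomorphism. From now on, $V$ is freely generated by a finite nonempty set $G$.

\subsection{The Shapovalov matrices}

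Let $F_\lambda$ run over the ordered words in the negative modes that raise degree by $j$. Let $E_\mu$ run over the ordered words in the positive modes that lower degree by $j$. There are $d_j$ of each, where
\[
\sum_{j\geq0}d_jz^j=\prod_{m\geq1}(1-z^m)^{-|G|}.
\]
The universal property makes $Q_0$ a right $A$-module. By Theorem \ref{basis-thm}, $Q_0(j)$ is free over $A$ on the vectors $F_\lambda q_0$. The zero mode action therefore gives an algebra homomorphism
\[
\sigma=(\sigma_0,\dots,\sigma_n):A_n(V)\longrightarrow\bigoplus_{j=0}^nM_{d_j}(A).
\]

For a left $A$-module $N$, let $\Phi(N)=Q_0\otimes_AN$, so that $\Phi(N)(j)=N^{d_j}$. Define the \emph{Shapovalov matrix} $S_j=(E_\mu F_\lambda)_{\mu,\lambda}\in M_{d_j}(A)$. The kernel of $S_j$ on $N^{d_j}$ is the degree $j$ part of the \emph{radical} of $\Phi(N)$. Here the radical is the largest graded submodule that vanishes in degree zero.

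For $X\in M_{d_j}(A)$ with $j\le n$, write the entries of $X$ in terms of ordered words in the zero modes, and set $\langle X\rangle=\sum_{\lambda,\mu}F_\lambda X_{\lambda\mu}E_\mu\in A_n(V)$.

\begin{prop}\label{triangular}
Each element of $A_n(V)$ is uniquely a sum $\sum_{j\le n}\langle X_j\rangle$ with $X_j\in M_{d_j}(A)$, and
\begin{equation}\label{tri}
\sigma_i(\langle X_j\rangle)=0\quad(i<j),\qquad\sigma_j(\langle X_j\rangle)=X_jS_j.
\end{equation}
The kernel $J_n$ of $A_n(V)\to A_{n-1}(V)$ is $\langle M_{d_n}(A)\rangle$, with product $\langle X\rangle\langle X'\rangle=\langle XS_nX'\rangle$. In particular, $J_n$ has an identity element if and only if $S_n$ is invertible.
\end{prop}

\begin{proof}
The decomposition and the description of $J_n$ follow from Theorem \ref{basis-thm} for $n$ and $n-1$. A word $E_\mu$ of depth $j$ kills $W(i)$ for $i<j$. It maps $W(j)$ to $W(0)$, where words of degree zero act through $A$. This gives \eqref{tri} and the product formula. Finally, $\langle X\rangle$ is an identity of $J_n$ exactly when $XS_n=S_nX=1$.
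\end{proof}

\subsection{The decomposition into matrix algebras}

Let $\g$ be a finite-dimensional Lie algebra with a symmetric invariant form $\kappa$. We write $V^\kappa(\g)$ for the universal affine vertex algebra, in which
\[
[a(m),b(m')]=[a,b](m+m')+m\kappa(a,b)\delta_{m+m',0}.
\]
Its level zero Zhu algebra is $U(\g)$.

\begin{thm}\label{nilpotent-thm}
The following are equivalent.
\begin{enumerate}
\item[(i)] For some $n\geq1$, $A_n(V)$ is isomorphic to a finite direct sum of matrix algebras over $A_0(V)$.
\item[(ii)] For some $n\geq1$, the ideal $J_n$ has an identity element.
\item[(iii)] As a graded vertex algebra, $V\cong V^\kappa(\g)$ with $\g$ nilpotent and $\kappa$ nondegenerate.
\item[(iv)] For every $n$, the map $\sigma:A_n(V)\to\bigoplus_{j\le n}M_{d_j}(A_0(V))$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iv) implies (i).

(i)$\Rightarrow$(ii). Since $A$ is a domain, the surjection $A_n(V)\to A$ factors through a single summand $M_e(A)$, and $e=1$. A surjective endomorphism of a Noetherian ring is injective. So the kernel of $A_n(V)\to A$ is the sum of the other summands, and it has an identity element. Hence so does its image $J_1$ in $A_1(V)$.

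(ii)$\Rightarrow$(iii). Since $S_n$ is invertible, the radical of every $\Phi(N)$ vanishes in degree $n$. Taking $N=V_0$, we see that $\Phi(V_0)\to V$ is injective in degree $n$. So $d_n\le\dim V_n$, and every $F_\lambda$ of degree $n$ is a creation word. Applying this to $a(-1)^n$ shows that each $a\in G$ has weight one. Thus $V=V^\kappa(\g)$ with $\g=V_1$.

The negative modes act freely on $\Phi(N)$. Therefore the radical, which vanishes in degree $n$, also vanishes in degree one. In other words, if $b\in\g$ and $w\in N$ are nonzero, then the equations
\begin{equation}\label{singular}
a(1)b(-1)w=\bigl([a,b]+\kappa(a,b)\bigr)w=0\qquad(a\in\g)
\end{equation}
cannot all hold. Taking $N$ trivial shows that $\kappa$ is nondegenerate.

Suppose that $\g$ is not nilpotent. Then a Cartan subalgebra $\h$ is proper, and $\g=\h\oplus\bigoplus_{\beta\ne0}\g_\beta$ is a sum of generalized weight spaces. The form $\kappa$ pairs $\g_\beta$ with $\g_{-\beta}$ and is nondegenerate on $\h=\g_0$. Choose a total order, compatible with addition, on the group generated by the roots. Let $\mathfrak n$ be the sum of the positive root spaces and $\gamma$ the largest root.

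By Lie's theorem there is an $\h$-eigenvector $b\in\g_\gamma$. Let $h\in\h$ be dual to $\gamma$ under $\kappa$. For $a\in\g_{-\gamma}$ and $y\in\h$ we have $\kappa([a,b],y)=-\gamma(y)\kappa(a,b)$, so $[a,b]=-\kappa(a,b)h$. For $a\in\g_\beta$ with $\beta>-\gamma$, we have $[a,b]\in\mathfrak n$ and $\kappa(a,b)=0$. Let $N$ be induced from the character of $\C h\oplus\mathfrak n$ with $h\mapsto1$ and $\mathfrak n\mapsto0$. Its generator $w$ satisfies \eqref{singular}, which is a contradiction.

(iii)$\Rightarrow$(iv). Let $\{a_i\}$ and $\{a^i\}$ be dual bases of $\g$, and let $\Omega=\sum_ia_ia^i$. The Killing form of $\g$ is zero. So the Sugawara operator
\[
D=\tfrac12\Omega+\sum_{m>0}\sum_ia_i(-m)a^i(m),
\]
with $\Omega$ acting through zero modes, satisfies $[D,a(m)]=-ma(m)$; see \cite{FS}.

As a $\g$-module, $\Phi(N)(j)=\mathcal F_j\otimes N$, where $\mathcal F_j$ is the span of the $F_\lambda$. On this space $D=j+\frac12(1\otimes\Omega)$. If $w\in\Phi(N)(j)$ is killed by all positive modes, then also $Dw=\frac12\Omega w$. Comparing the two gives
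\[
2j\,w=\Bigl(\Omega\otimes1+2\sum_ia_i\otimes a^i\Bigr)w .
\]
By Engel's theorem, $\g$ acts on $\mathcal F_j$ by strictly triangular matrices, so the operator on the right is nilpotent. Thus $w=0$ if $j>0$. Hence the radical of $\Phi(N)$ is zero, and $S_j$ is injective on $N^{d_j}$ for every $N$.

Take for $N$ the left module of row vectors over $A$ modulo the rows of $S_j$. The classes of the standard row vectors form an element of $N^{d_j}$ killed by $S_j$, so $N=0$. Thus $S_j$ has a left inverse. Since $A$ is Noetherian, $S_j$ is invertible. Now $\sigma$ is bijective by \eqref{tri}.
\end{proof}

Nonabelian examples are plentiful. For any nilpotent Lie algebra $\mathfrak m$, one can take $\g=\mathfrak m\ltimes\mathfrak m^*$ with its canonical form.

\section{Relations for the Virasoro and affine families}

In this section we identify the image of $\sigma$ for two families in which $\sigma$ is not surjective. In both cases we treat the parameter of the family as a variable, since this separates the zeros of the Shapovalov determinants.

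\begin{lem}\label{division}
Let $R$ be a unique factorization domain. Let $S\in M_d(R)$ have nonzero determinant, and let $\psi$ be a matrix over $R$ with $d$ columns. Suppose that for each prime $\ell$ dividing $\det S$, the common kernel of $S$ and $\psi$ over the fraction field of $R/(\ell)$ has dimension at least $\operatorname{ord}_\ell\det S$. Then $\psi S^{-1}$ has entries in $R$.
\end{lem}

\begin{proof}
Let $e=\operatorname{ord}_\ell\det S$. Over $R_{(\ell)}$, choose a basis whose first $e$ vectors reduce into the common kernel. The first $e$ columns of $S$ and of $\psi$ are then divisible by $\ell$. Dividing them by $\ell$ leaves $\psi S^{-1}$ unchanged and makes $S$ invertible over $R_{(\ell)}$. So $\psi S^{-1}$ has no pole along any prime.
\end{proof}

\subsection{The Virasoro vertex operator algebras}

The universal Virasoro vertex operator algebra $\Vir$ is freely generated by $\omega$. Thus $A=\C[h]$ and $d_j=p(j)$. Put
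\[
c(t)=13-6t-6t^{-1},\qquad h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t}\qquad(r,s\geq1).
\]
We use the following results on the Verma modules $M(c,h)$ and their simple quotients $L(c,h)$; see \cite{FF} and \cite[Chapters 4--6]{IK}.
\begin{itemize}
\item[(V1)] Up to a nonzero constant, $\det S_j=\prod_{rs\le j}(h-h_{r,s}(t))^{p(j-rs)}$.
\item[(V2)] There is an element $\Theta_{r,s}$ of degree $rs$ in the algebra of negative modes that sends the generator of $M(c(t),h_{r,s}(t))$ to a singular vector. Its coefficients lie in $\C[t^{\pm1}]$, and the coefficient of $L(-1)^{rs}$ is $1$.
\item[(V3)] The multiplicity of $L(c,h')$ in $M(c,h)$ is one if $h'$ is obtained from $h$ by a finite, possibly empty, sequence of steps $h_{r,s}\mapsto h_{r,s}+rs$. Otherwise it is zero.
\end{itemize}

Let $R$ be $\C[t^{\pm1},x]$ or its completion at a point. Let $N_j$ be the degree $j$ subspace of the Verma module $M(c(t),x-j)$ over $R$. It is free on the $F_\lambda$, and $L(0)$ acts on every $N_j$ as $x$. Let $\cA_n(R)\subset\bigoplus_{j\le n}\End_R(N_j)$ be the $R$-algebra spanned by the words of degree zero. For $rs\le j$, define
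\[
\ell_{j,r,s}=x-j-h_{r,s}(t),\qquad\theta_{j,r,s}:N_{j-rs}\to N_j,\quad F_\lambda\mapsto F_\lambda\Theta_{r,s}.
\]
For fixed $j$, those $\ell_{j,r,s}$ that are not units are pairwise nonassociate primes of $R$.

\begin{thm}\label{Vir-family}
\textup{(i)} For $c=c(t_0)$, the algebra $A_n(\Vir)$ is isomorphic to the image of $\cA_n(\C[t^{\pm1},x])$ under evaluation at $t=t_0$. The class of $\omega$ corresponds to $x$.

\textup{(ii)} The algebra $\cA_n(R)$ consists of all tuples $(\phi_0,\dots,\phi_n)$ such that
\begin{equation}\label{Vir-relations}
\phi_j\,\theta_{j,r,s}\equiv\theta_{j,r,s}\,\phi_{j-rs}\pmod{\ell_{j,r,s}}\qquad(rs\le j\le n).
\end{equation}
\end{thm}

\begin{proof}
By (V1), $\det S_j\ne0$ for every $c$, so $\sigma$ is injective by \eqref{tri}. Substituting $h=x-j$ in $\sigma_j$ gives (i).

Modulo $\ell=\ell_{j,r,s}$, the map $\theta=\theta_{j,r,s}$ is the restriction of a homomorphism of Verma modules. So the elements of $\cA_n(R)$ satisfy \eqref{Vir-relations}.

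Conversely, suppose that $\phi$ satisfies \eqref{Vir-relations} and that $\phi_0=\dots=\phi_{j-1}=0$. Modulo $\ell$, the map $\theta$ is injective, because enveloping algebras are domains and $\Theta_{r,s}\neq0$. Its image has rank $p(j-rs)$ and is killed by both $S_j$ and $\phi_j$. By (V1) and Lemma \ref{division}, $\phi_j=XS_j$ for a matrix $X$ over $R$. Subtracting $\sum X_{\lambda\mu}F_\lambda E_\mu$ from $\phi$ makes $\phi_j$ vanish as well. The result follows by induction on $j$.
\end{proof}

\subsection{The affine vertex operator algebras}

Let $\g$ be simple, with Cartan subalgebra $\h$, normalized invariant form $(\,,\,)$, Weyl vector $\rho$, and dual Coxeter number $h^\vee$. For $k\ne-h^\vee$, the vertex operator algebra $V^k(\g)$ is freely generated by a basis of $\h$-weight vectors of $\g$, and $A=U(\g)$.

The matrices of the words of degree zero under $\sigma$ depend polynomially on $k$. Let $\Bbbk=\C[k,(k+h^\vee)^{-1}]$ and $\mathcal U=U(\g)\otimes\Bbbk$. Let $\cA_n(\g)\subset\bigoplus_{j\le n}M_{d_j}(\mathcal U)$ be the $\Bbbk$-span of these matrices. If $M(\nu)$ is a Verma module for $\g$, then $M_k(\nu)=\Phi(M(\nu))$ is an affine Verma module of level $k$. Any $\phi_j\in M_{d_j}(\mathcal U)$ acts on its degree $j$ subspace through $\phi_j(k)$.

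For a positive real root $\beta=\alpha+r\delta$ and $m\geq1$, put
\[
\ell_{\beta,m}=2(\nu+\rho,\alpha)+2r(k+h^\vee)-m(\alpha,\alpha).
\]
Let $P(\eta)$ be the dimension of the weight space of $M_k(\nu)$ lying $\eta$ below the highest weight. We use the following results.
\begin{itemize}
\item[(A1)] (Kac--Kazhdan \cite{KK}.) Up to a nonzero constant and a power of $k+h^\vee$, the Shapovalov determinant on this weight space is $\prod_{\beta,m}\ell_{\beta,m}^{P(\eta-m\beta)}$. Wherever $\ell_{\beta,m}=0$, the Verma module with highest weight lower by $m\beta$ embeds in $M_k(\nu)$.
\item[(A2)] (Kostant and Duflo; see \cite[Chapter 8]{D}.) The algebra $U(\g)$ is free over its center $Z(\g)$, and each isotypic component for the adjoint action is free of finite rank. The annihilator of $M(\nu)$ is generated by the kernel of its central character.
\end{itemize}

\begin{thm}\label{affine-thm}
\textup{(i)} For every $k\ne-h^\vee$, the map $\sigma$ is an isomorphism from $A_n(V^k(\g))$ onto $\{\phi(k)\mid\phi\in\cA_n(\g)\}$.

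\textup{(ii)} The algebra $\cA_n(\g)$ consists of all $\phi\in\bigoplus_{j\le n}M_{d_j}(\mathcal U)$ such that
\begin{equation}\label{affine-relations}
\phi_j(k)\,f=f\,\phi_{j-d}(k)\qquad(1\le d\le j\le n)
\end{equation}
for every $k\ne-h^\vee$ and every homomorphism $f:M_k(\nu')\to M_k(\nu)$ that raises degree by $d$.

\textup{(iii)} If $k\notin\Q$, then $A_n(V^k(\g))$ is isomorphic to the algebra of all tuples in $\bigoplus_{j\le n}M_{d_j}(U(\g))$ that satisfy \eqref{affine-relations} for this one value of $k$.
\end{thm}

\begin{proof}
On a weight space $\eta$ of degree $j$, the matrix $S_j$ gives a square matrix $S_\eta$ over $R=\C[\h^*]\otimes\Bbbk$. The affine Shapovalov form is $S_\eta$ followed by a direct sum of Shapovalov forms of $M(\nu)$, one for each $E_\mu$. By Shapovalov's formula for $\g$, the determinants of the latter multiply to exactly the factors with $r=0$ in (A1). So, up to a unit of $R$,
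\begin{equation}\label{relative}
\det S_\eta=\prod_{\beta=\alpha+r\delta,\ r\geq1}\ \prod_{m\geq1}\ell_{\beta,m}^{P(\eta-m\beta)},
\end{equation}
and these $\ell_{\beta,m}$ are pairwise nonassociate primes.

Fix $k\ne-h^\vee$ and suppose that $XS_j=0$. By \eqref{relative}, $X$ kills $M(\nu)^{d_j}$ for $\nu$ outside countably many hyperplanes, and hence for all $\nu$. So $X=0$ by (A2). Together with \eqref{tri}, this proves (i).

The elements of $\cA_n(\g)$ are combinations of words, so they satisfy \eqref{affine-relations}. For the converse, as in Theorem \ref{Vir-family}, it suffices to show the following: if $\phi$ satisfies \eqref{affine-relations} and $\phi_0=\dots=\phi_{j-1}=0$, then $\phi_j\in M_{d_j}(\mathcal U)S_j$.

Let $\mathcal Z=Z(\g)\otimes\Bbbk$, which is a unique factorization domain. Let $\mathcal F_j$ and $\mathcal E_j$ be the spans of the $F_\lambda$ and the $E_\mu$. The map $X\mapsto XS_j$ is a map
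\[
\mathcal F_j\otimes\mathcal U\otimes\mathcal E_j\longrightarrow\mathcal F_j\otimes\mathcal U\otimes\mathcal F_j^*.
\]
It is injective and $\mathcal Z$-linear, and it commutes with the adjoint action of $\g$. Since $\mathcal E_j\cong\mathcal F_j^*$ as $\g$-modules, (A2) shows that corresponding isotypic components of the two sides have the same finite rank over $\mathcal Z$. The cokernel is therefore torsion. Hence $z\phi_j=XS_j$ for some $X$ and some nonzero $z\in\mathcal Z$.

At each zero of a factor $\ell_{\beta,m}$ in \eqref{relative}, the Verma submodule from (A1) meets the weight space $\eta$ in dimension $P(\eta-m\beta)$. This submodule is generated in degree $mr\geq1$, so both $S_j$ and $\phi_j$ kill this intersection. Since ranks are detected by minors, the common kernel has at least this dimension over the function field of the hyperplane. By Lemma \ref{division}, $\phi_jS_\eta^{-1}$ has entries in $R$.

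On each weight space, $X$ acts as $z(\nu,k)\phi_jS_\eta^{-1}$, where $z(\nu,k)$ is the scalar by which $z$ acts on $M(\nu)$. So $X(k)$ kills $M(\nu)^{d_j}$ whenever $z(\nu,k)=0$. Let $z'$ be a prime factor of $z$, and expand the entries of $X$ in a $\mathcal Z$-basis of $\mathcal U$. Every central character occurs on a Verma module. Thus by (A2) all the coefficients vanish on the zero set of $z'$, and so they are divisible by $z'$. Cancelling $z'$ and repeating, we may take $z=1$. This proves (ii).

For fixed $k\notin\Q$, the factors in \eqref{relative} are still pairwise nonassociate in $\C[\h^*]$. The same argument with $\Bbbk$ replaced by $\C$ proves (iii).
\end{proof}

\section{The structure of $A_n(\Vir)$}

In this section we eliminate both the singular vectors and the variable $t$ from Theorem \ref{Vir-family}. We first define the algebra that will be the answer.

\subsection{The local data}\label{data}

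Fix $n$ and $c=c(t_0)$. For $x_0\in\C$, put $\epsilon=x-x_0$ and $\cO=\C[[\epsilon]]$. Define a graph on $\{0,\dots,n\}$ by drawing one edge between $j$ and $j-rs$ for each $(r,s)$ with $rs\le j$ and $x_0-j=h_{r,s}(t_0)$. Only finitely many $x_0$ give a graph with an edge. Let $\preceq$ be the partial order generated by $j-rs\prec j$ for these edges, and let $U_i=\{j\mid i\preceq j\}$.

Let $L_i$ be the degree $i$ subspace of $L(c,x_0-i)$, and let $m_i=\dim L_i$. By (V3), these numbers are determined by the recursion
\[
\sum_{i\preceq j}m_i=p(j).
\]

To each connected component $\Lambda$ we attach an $\cO$-subalgebra $Z_\Lambda\subset\cO^\Lambda$. For an isolated vertex, $Z_\Lambda=\cO$. Now let $\Lambda$ have an edge. An edge $(r,s)$ joins the vertices at which $4t_0(x_0-j)+(t_0-1)^2$ equals $(rt_0-s)^2$ and $(rt_0+s)^2$.

\smallskip
\noindent\emph{Type 0: $t_0\notin\Q$.} Each vertex then lies on at most one edge, so $\Lambda$ is a single edge. We let $Z_\Lambda$ be generated by $(0,\epsilon)$.

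\smallskip
Otherwise write $t_0=u/v$ in lowest terms with $v>0$. For $j\in\Lambda$ there is an integer $a_j$, unique up to sign, with
\[
a_j^2=4uv(x_0-j)+(u-v)^2.
\]
Let $a\mapsto a^*$ be the involution of $\Z/2uv\Z$ defined by $a^*\equiv-a\pmod{2u}$ and $a^*\equiv a\pmod{2v}$. The edges between $j$ and $j'$ correspond to the choices of signs, up to a simultaneous change, for which $a_{j'}\equiv a_j^*$. Indeed, for $j>j'$ the correspondence is $(a_j,a_{j'})=\pm(ru-sv,\,ru+sv)$.

Let $b$ be the residue of one $a_j$. Then $\Lambda$ consists of all $j\in\{0,\dots,n\}$ for which $a_j$ is an integer with residue in $\{\pm b,\pm b^*\}$. Note that $b^*=b$ if and only if $u\mid b$, and $b^*=-b$ if and only if $v\mid b$. Once the signs are chosen as below, we set
\[
\xi_j=a_j\Bigl(\sqrt{1+4uv\epsilon/a_j^2}-1\Bigr)=\frac{2uv}{a_j}\,\epsilon+O(\epsilon^2)\qquad(a_j\ne0).
\]

\smallskip
\noindent\emph{Type I: neither $u$ nor $v$ divides $b$.} Choose signs so that $a_j\equiv b$ or $a_j\equiv b^*$, and call $j$ white or black accordingly. Two vertices are joined by one edge if their colors differ, and by none otherwise. We let $Z_\Lambda$ be generated by two elements. The first is $\xi_j$ at white vertices and $0$ at black ones. The second is $0$ at white vertices and $\xi_j$ at black ones.

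\smallskip
\noindent\emph{Type II: exactly one of $u,v$ divides $b$.} Choose signs so that $a_j\equiv b$. Any two vertices are joined by one edge. We let $Z_\Lambda$ be generated by $(\xi_j)_j$.

\smallskip
\noindent\emph{Type III: both $u$ and $v$ divide $b$.} Choose any signs. Any two vertices $j,j'$ are joined by two edges, or by one if $a_ja_{j'}=0$. We let $Z_\Lambda$ be generated by $(\xi_j^2)_j$, where $\xi_j^2$ means $4uv\epsilon$ if $a_j=0$.

\smallskip
For $i\in\Lambda$, let $Z_i\subset\cO^{U_i}$ be the restriction of $Z_\Lambda$ to $U_i$. For each $j$, label the rows and columns of $p(j)\times p(j)$ matrices by the pairs $(i,k)$ with $i\preceq j$ and $1\le k\le m_i$. Any labelling may be used, and it may depend on $x_0$.

Let $\mathcal B_{x_0}$ be the set of $\phi\in\bigoplus_{j\le n}M_{p(j)}(\cO)$ such that, for all labels $(i,k)$ and $(i',k')$,
\begin{equation}\label{B}
\Bigl((\phi_j)_{(i,k),(i',k')}\Bigr)_{j\in U_{i'}}\in Z_{i'} .
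\end{equation}
Here the entry is read as $0$ when $j\notin U_i$. If the graph has no edge, there is no condition.

\begin{thm}\label{Vir-thm}
For every $n\in\N$ and every $c\in\C$ there is an isomorphism of algebras
\[
A_n(\Vir)\cong\Bigl\{\phi\in\bigoplus_{j=0}^nM_{p(j)}(\C[x])\ \Big|\ \text{the expansion of $\phi$ at each $x_0$ lies in }\mathcal B_{x_0}\Bigr\},
\]
under which $\omega+O_n(\Vir)$ corresponds to $x$.
\end{thm}

\subsection{Two lemmas}

Fix $x_0$, and let $R=\C[[t-t_0,x-x_0]]$ and $\cA=\cA_n(R)$. Each edge carries a prime $\ell=\ell_{j,r,s}$ of $R$, which becomes $\epsilon$ at $t=t_0$, and a map $\theta=\theta_{j,r,s}$. The relations \eqref{Vir-relations} that do not come from edges are vacuous over $R$. The first lemma turns all the maps $\theta$ into coordinate inclusions at once.

\begin{lem}\label{adapted}
There are $R$-bases $\{w^j_{i,k}\mid i\preceq j,\ 1\le k\le m_i\}$ of the $N_j$ with the following property. For each edge $j'\prec j$ and each $i\preceq j'$, we have $\theta w^{j'}_{i,k}\equiv w^j_{i,k}\pmod\ell$.
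\end{lem}

\begin{proof}
Let $\bar N_j$ be the reduction of $N_j$ modulo the maximal ideal of $R$. It is the $x_0$-eigenspace of $L(0)$ in $M(c,x_0-j)$. Taking this eigenspace is exact, and it sends simple Virasoro modules to simple $\cA$-modules or to zero. By (V3), the composition factors of $\bar N_j$ are the nonzero $L_i$ with $i\preceq j$, each occurring once. The nonzero $L_i$ are pairwise nonisomorphic, since $i$ is the largest depth of a word $F_\lambda E_\mu$ that acts nontrivially on $L_i$.

The algebra $\cA$ is finite over a complete local ring, so $1$ is a sum of orthogonal primitive idempotents. Each such idempotent $e$ has rank one on exactly one simple $\cA$-module and kills the others. Since $\cA$ acts faithfully on $\bigoplus_j N_j$, that simple module is some $L_i$. There are $m_i$ idempotents belonging to $L_i$, and we label them $e_{i,k}$. For $e=e_{i,k}$, the module $eN_j$ is free of rank one if $j\in U_i$, and it is zero otherwise.

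Let $\chi_j:N_j\to R$ be the coefficient of $L(-1)^j$. These functionals come from the character of the algebra of negative modes with $L(-1)\mapsto1$ and $L(-m)\mapsto0$ for $m\geq2$. So (V2) gives $\chi_j\theta=\chi_{j'}$ on every edge.

A nonzero vector of $e\bar N_i$ has nonzero image in $L_i$. It therefore generates $M(c,x_0-i)$, and so it generates $\bar N_i$ over $\cA$. Hence there is $g\in\cA$ such that $\chi_ig$ is nonzero on $e\bar N_i$. Put $\psi_j=\chi_j\,g\,e:N_j\to R$. By \eqref{Vir-relations}, $\psi_j\theta\equiv\psi_{j'}\pmod\ell$ on every edge. Following a chain of edges upward from $i$, we see that $\psi_j$ is nonzero on $e\bar N_j$ for every $j\in U_i$.

Let $w^j_{i,k}$ be the generator of $eN_j$ with $\psi_j(w^j_{i,k})=1$. Modulo $\ell$, the vector $\theta w^{j'}_{i,k}$ lies in $eN_j$, and $\psi_j$ takes the value $1$ on it. It is therefore congruent to $w^j_{i,k}$.
\end{proof}

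Let $\mathcal Z_i$ be the ring of all $f\in R^{U_i}$ such that $f_j\equiv f_{j'}\pmod\ell$ for each edge inside $U_i$. A subset of $U_i$ is \emph{upper} if it is closed under moving up in the order $\preceq$.

\begin{lem}\label{specialize}
Let $U\subset U_i$ be an upper subset. Evaluation at $t=t_0$ maps the elements of $\mathcal Z_i$ supported in $U$ onto the elements of $Z_i$ supported in $U$.
\end{lem}

\begin{proof}
List $U_i$ in an order that refines $\preceq$ and in which $U$ comes last. For $j\in U_i$, let $\Pi_j$ be the product of the primes $\ell$ over the edges from $j$ down to vertices of $U_i$. We will construct:
\begin{enumerate}
\item[(a)] elements of $\mathcal Z_i$ that specialize to the generators of $Z_i$;
\item[(b)] for each $j\in U_i$, a polynomial $f^{(j)}$ over $R$ in these elements that vanishes at the vertices listed before $j$ and equals a unit times $\Pi_j$ at $j$.
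\end{enumerate}

This suffices. If $f\in\mathcal Z_i$ vanishes before $j$, then $\Pi_j$ divides $f_j$, because the primes in $\Pi_j$ are pairwise nonassociate. So the $f^{(j)}$ form an $R$-basis of $\mathcal Z_i$, and the image of $\mathcal Z_i$ is $Z_i$. The specialized elements are still triangular with nonzero diagonal entries. Thus in both rings the elements supported in $U$ are spanned by the $f^{(j)}$ with $j\in U$.

For an isolated vertex there is nothing to prove. In Type 0, take the element $(0,\ell)$ in (a). Then (b) is immediate.

For rational $t_0$, write $t=t_0e^{2y}$ and put
\[
\tau=\sinh y,\qquad \eta=4uv(x-x_0)+(ue^y-ve^{-y})^2-(u-v)^2 .
\]
We have $4uv\,h_{r,s}(t)=(rue^y-sve^{-y})^2-(ue^y-ve^{-y})^2$. So for the edge with $(a,a')=\pm(ru-sv,ru+sv)$,
\begin{equation}\label{edge}
4uv\,\ell=\eta+a^2-(a\cosh y+a'\tau)^2=\eta-(a^2+a'^2)\tau^2-2aa'\tau\cosh y .
\end{equation}
This is symmetric in $a$ and $a'$. For $a_j\ne0$, let
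\[
\tilde\xi_j=a_j\sqrt{1+\eta/a_j^2}-a_j\cosh y,
\]
which specializes to $\xi_j$. Factoring \eqref{edge} as a difference of squares shows that the prime of the edge with signs $(a_j,\pm a_{j'})$ is a unit times $\tilde\xi_j\mp a_{j'}\tau$. By symmetry this holds at either end of the edge.

\emph{Types II and III.} In Type II, let $X_j=\tilde\xi_j\pm a_j\tau$, with the plus sign if $u\mid b$ and the minus sign if $v\mid b$. On the edge between $j$ and $j'$, both $X_j$ and $X_{j'}$ are congruent to $\pm(a_j+a_{j'})\tau$. In Type III, let $X_j=\tilde\xi_j^2+a_j^2\tau^2$, or $X_j=\eta$ if $a_j=0$. On each edge between $j$ and $j'$, both $X_j$ and $X_{j'}$ are congruent to $(a_j^2+a_{j'}^2)\tau^2$. This gives (a).

In both types, $X_j-X_{j'}$ is divisible by the product of the primes of the edges joining $j$ and $j'$. At $t=t_0$, the expansion of $\xi_j$ shows that the order of $X_j-X_{j'}$ in $\epsilon$ equals the number of these edges. So the quotient is a unit. We may therefore take $f^{(j)}=\prod_{j'}(X-X_{j'})$, where $j'$ runs over the vertices listed before $j$ and $X_{j'}\in R$ is regarded as a scalar.

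\emph{Type I.} Define $X$ and $Y$ by
\[
(X_j,Y_j)=(\tilde\xi_j,\,a_j\tau)\ \text{ for white $j$},\qquad (X_j,Y_j)=(a_j\tau,\,\tilde\xi_j)\ \text{ for black $j$}.
\]
Both satisfy the edge congruences, which gives (a). Since $\eta=\tilde\xi_j^2+2a_j\tilde\xi_j\cosh y+a_j^2\tau^2$, the element $\zeta=(\eta-X^2-Y^2)/(2\cosh y)$ has entries $\zeta_j=a_j\tilde\xi_j$. For white $w$ and black $k$, put
\[
H_{w,k}=\zeta-a_wX-a_kY+a_wa_k\tau .
\]
Its value at a white vertex $j$ is $(a_j-a_w)(\tilde\xi_j-a_k\tau)$, and it vanishes at $k$. The element $X-a_k\tau$ also vanishes at $k$, and its value at a white vertex $j$ is $\tilde\xi_j-a_k\tau$.

We now examine the order of the colors. Between two consecutive multiples of $uv$ there is exactly one integer with residue $\pm b$ and one with residue $\pm b^*$. Reflection in a multiple of $uv$ preserves each of these two classes. The squares of all these integers are congruent modulo $4uv$, and $j$ is monotone in $|a_j|$. So, as $j$ increases through $\Lambda$, the colors occur in alternating runs of length two, except that the first and last runs may be shorter. Moreover, $j'\prec j$ exactly when $j'$ lies in an earlier run than $j$.

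Hence our list of $U_i$ has the colors white, black, black, white, white, $\ldots$, or the same with the colors exchanged. Each vertex therefore has at least as many predecessors of the opposite color as of its own color. Its predecessors of the opposite color are exactly its lower neighbors in $U_i$.

For white $j$, match each white predecessor $w$ with a different black predecessor $k$. Let $f^{(j)}$ be the product of the $H_{w,k}$ over the matched pairs and of the $X-a_k\tau$ over the unmatched black predecessors. This element satisfies (b). For black $j$, exchange the roles of the two colors and of $X$ and $Y$.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem \ref{Vir-thm}]
By Theorem \ref{Vir-family}(i) and (V1), we may regard $A_n(\Vir)$ as a $\C[x]$-subalgebra of finite codimension in $\bigoplus_jM_{p(j)}(\C[x])$. Its completion at $x_0$ is the image of $\cA$ under evaluation at $t=t_0$.

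Write the elements of $\cA$ in the bases of Lemma \ref{adapted}, and apply \eqref{Vir-relations} to each basis vector $w^{j'}_{i',k'}$. The relations become \eqref{B}, with $\mathcal Z_{i'}$ in place of $Z_{i'}$. Now apply Lemma \ref{specialize} to the upper subset $U_i\cap U_{i'}$ of $U_{i'}$. It shows that the completion at $x_0$ is conjugate to $\mathcal B_{x_0}$ by some $g_{x_0}\in\prod_jGL_{p(j)}(\cO)$.

It remains to perform these conjugations simultaneously. Units of $\cO$ have roots of every order, so after rescaling we may assume that each component of $g_{x_0}$ has determinant one. Choose $K$ so that each $\mathcal B_{x_0}$ contains $\epsilon^K\bigoplus_jM_{p(j)}(\cO)$. Then any tuple congruent to $1$ modulo $\epsilon^K$ normalizes $\mathcal B_{x_0}$.

For nonzero $f\in\C[x]$, the group $SL_d(\C[x]/(f))$ is generated by elementary matrices, so $SL_d(\C[x])$ maps onto it. Hence there is $g\in\prod_jSL_{p(j)}(\C[x])$ that is congruent to $g_{x_0}$ modulo $(x-x_0)^K$ at each of the finitely many $x_0$ whose graph has an edge. The conjugate of $A_n(\Vir)$ by $g$ has completion $\mathcal B_{x_0}$ at every $x_0$. A $\C[x]$-submodule of finite codimension is determined by its completions, and the theorem follows.
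\end{proof}

For $t_0\notin\Q$ only Type 0 occurs, and Theorem \ref{Vir-thm} reduces to \eqref{generic}. At level two there is a single formula valid for every central charge.

\begin{cor}
For every $c\in\C$, the algebra $A_2(\Vir)$ is isomorphic to the algebra of triples $(f,g,\phi)\in\C[x]\oplus\C[x]\oplus M_2(\C[x])$ such that
\begin{align*}
f&\equiv g&&\pmod{x-1},\\
\phi_{22}\equiv g,\quad\phi_{12}&\equiv0&&\pmod{x-2},\\
\phi_{11}\equiv f,\quad\phi_{21}&\equiv0&&\pmod{16(x-2)^2+2(c-5)(x-2)+c}.
\end{align*}
\end{cor}

\begin{proof}
There is an edge $0\prec1$ at $x_0=1$ and an edge $1\prec2$ at $x_0=2$. There is an edge $0\prec2$ at each of $x_0=2+h_{1,2}$ and $x_0=2+h_{2,1}$, and these are the roots of the quadratic. The first two edges never occur at the same $x_0$, so each $U_i$ is a tree, possibly with a double edge. By the triangular basis in Lemma \ref{specialize}, $Z_i$ is then defined by congruence modulo $\epsilon$ along single edges and modulo $\epsilon^2$ along double edges. In the $2\times2$ matrices, put the label $(0,1)$ first when $0\prec2$, and put the label $(1,1)$ second when $1\prec2$. Then \eqref{B} gives the stated conditions.
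\end{proof}

Discarding $\phi$ leaves $A_1(\Vir)\cong\{(f,g)\mid f(1)=g(1)\}$, which is the result of \cite{BVY3}.

\section{Remaining questions}

Theorem \ref{affine-thm} determines $A_n(V^k(\g))$ at every noncritical level. At rational $k$, however, it does so by specialization from the family, and we have not obtained a closed form like that of Theorem \ref{Vir-thm}. For other freely generated vertex operator algebras, such as the universal $W$-algebras of higher rank, we have Proposition \ref{triangular} and Theorem \ref{nilpotent-thm} but no description of the image of $\sigma$. We expect the analogue of Theorem \ref{Vir-family} to hold for principal $W$-algebras. Finally, free generation cannot be dropped from Theorem \ref{nilpotent-thm}, since holomorphic vertex operator algebras also satisfy \eqref{AB} \cite{DGK2}. We do not know a classification without this hypothesis.

\begin{thebibliography}{BVY3}

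\bibitem[AB1]{AB1} D. Addabbo and K. Barron, On generators and relations for higher level Zhu algebras and applications, \emph{J. Algebra} 623 (2023), 496--540.

\bibitem[AB2]{AB2} D. Addabbo and K. Barron, The level two Zhu algebra for the Heisenberg vertex operator algebra, \emph{Comm. Algebra} 51 (2023), 3405--3463.

\bibitem[Ar]{Ar} T. Arakawa, Representation theory of $W$-algebras, \emph{Invent. Math.} 169 (2007), 219--320.

\bibitem[BFOY]{BFOY} K. Barron, J. Fasquel, F. Orosz Hunziker, and G. Yamskulna, On mode transition algebras for $\Z$-graded vertex algebras and applications to bosonic ghosts, arXiv:2601.15701.

\bibitem[BVY1]{BVY1} K. Barron, N. Vander Werf, and J. Yang, Higher level Zhu algebras and modules for vertex operator algebras, \emph{J. Pure Appl. Algebra} 223 (2019), 3295--3317.

\bibitem[BVY2]{BVY2} K. Barron, N. Vander Werf, and J. Yang, The level one Zhu algebra for the Heisenberg vertex operator algebra, in: \emph{Affine, Vertex and $W$-algebras}, Springer, 2019.

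\bibitem[BVY3]{BVY3} K. Barron, N. Vander Werf, and J. Yang, The level one Zhu algebra for the Virasoro vertex operator algebra, in: \emph{Vertex Operator Algebras, Number Theory and Related Topics}, Amer. Math. Soc., 2020.

\bibitem[BNW]{BNW} B. Boe, D. Nakano, and E. Wiesner, Category $\cO$ for the Virasoro algebra: cohomology and Koszulity, arXiv:math/0701644.

\bibitem[C]{C} A. Cai, On the strong unital property for the affine VOAs, arXiv:2601.04187.

\bibitem[DGK1]{DGK1} C. Damiolini, A. Gibney, and D. Krashen, Conformal blocks on smoothings via mode transition algebras, arXiv:2307.03767.

\bibitem[DGK2]{DGK2} C. Damiolini, A. Gibney, and D. Krashen, Morita equivalences for Zhu's algebra, arXiv:2403.11855.

\bibitem[DSK]{DSK} A. De Sole and V. Kac, Finite vs affine $W$-algebras, \emph{Jpn. J. Math.} 1 (2006), 137--261.

\bibitem[D]{D} J. Dixmier, \emph{Enveloping Algebras}, Amer. Math. Soc., 1996.

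\bibitem[DLM1]{DLM1} C. Dong, H. Li, and G. Mason, Vertex operator algebras and associative algebras, \emph{J. Algebra} 206 (1998), 67--96.

\bibitem[DLM2]{DLM2} C. Dong, H. Li, and G. Mason, Vertex Lie algebras, vertex Poisson algebras and vertex algebras, \emph{Contemp. Math.} 297 (2002), 69--96.

\bibitem[FF]{FF} B. Feigin and D. Fuchs, Representations of the Virasoro algebra, in: \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990, 465--554.

\bibitem[F]{F} P. Fiebig, The combinatorics of category $\cO$ for symmetrizable Kac--Moody algebras, arXiv:math/0305378.

\bibitem[FS]{FS} J. Figueroa-O'Farrill and S. Stanciu, Nonsemisimple Sugawara constructions, \emph{Phys. Lett. B} 327 (1994), 40--46.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992), 123--168.

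\bibitem[GL]{GL} X. Gao and J. Liu, On strong identities of almost-canonically seminormed rings, arXiv:2606.05965.

\bibitem[H]{H} X. He, Higher level Zhu algebras are subquotients of universal enveloping algebras, arXiv:1712.05671.

\bibitem[IK]{IK} K. Iohara and Y. Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.

\bibitem[K]{K} V. Kac, Laplace operators of infinite-dimensional Lie algebras and theta functions, \emph{Proc. Nat. Acad. Sci. U.S.A.} 81 (1984), 645--647.

\bibitem[KK]{KK} V. Kac and D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, \emph{Adv. Math.} 34 (1979), 97--108.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Liu]{Li} J. Liu, Noetherianity of twisted Zhu algebra and bimodules, arXiv:2103.08090.

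\bibitem[S]{S} W. Soergel, Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, \emph{J. Amer. Math. Soc.} 3 (1990), 421--445.

\bibitem[VW]{VW} N. Vander Werf, Generators and relations for $O_n^\circ(V)$, arXiv:2612.00964.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996), 237--302.

\end{thebibliography}

\end{document}
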